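\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\NWC}{{\rm NWC}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Saturation of the indescribability ideals on $P_\kappa\lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonstationary ideal on $P_\kappa\lambda$ is never $\lambda^+$-saturated when $\kappa<\lambda$. We prove that Baumgartner's $\Pi^1_n$-indescribability ideal on $P_\kappa\lambda$, for $n\geq1$, can be $\kappa^+$-saturated, however large $\lambda$ is. This holds in a cofinality-preserving extension of any model of $\GCH$ in which $\kappa$ is $\lambda$-supercompact and $\cf(\lambda)\geq\kappa$. Thus the analogue of Menas's splitting conjecture can fail for all weakly compact subsets of $P_\kappa\lambda$ at once. We also find the best possible saturation under $\GCH$: the ideal can be $\lambda^+$-saturated if $\lambda$ is regular, is nowhere $\lambda$-saturated, and is nowhere $\lambda^+$-saturated if $\lambda$ is singular. As applications of the method we answer three questions of Cody, on shooting $1$-clubs, on non-reflecting weakly compact sets and on near supercompactness under $\GCH$.
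\end{abstract}

\maketitle

\section{Introduction}

Recall that an ideal $I$ is \emph{$\theta$-saturated} if there is no family of $\theta$ many $I$-positive sets whose pairwise intersections lie in $I$. Solovay showed that each stationary subset of a regular uncountable $\kappa$ splits into $\kappa$ stationary sets, and Menas \cite{Menas} conjectured that each stationary subset of $P_\kappa\lambda$ splits into $\lambda^{<\kappa}$ stationary sets. Gitik \cite{Gitik} forced a counterexample, a stationary set on which $\NS_{\kappa,\lambda}$ is $\kappa^+$-saturated; see \cite{Krueger} and \cite{Usuba} for further results on restrictions of $\NS_{\kappa,\lambda}$. Such results are necessarily local: by Burke--Matsubara \cite{BM} and Foreman--Magidor \cite{FM}, the ideal $\NS_{\kappa,\lambda}$ itself is not even $\lambda^+$-saturated when $\kappa<\lambda$.

In this article we consider the saturation problem for Baumgartner's ideals
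\[\Pi^1_n(\kappa,\lambda)=\{X\subseteq P_\kappa\lambda: X\text{ is not $\Pi^1_n$-indescribable}\}.\]
When $\lambda^{<\kappa}=\lambda$, the ideal $\Pi^1_1(\kappa,\lambda)$ is Carr's Shelah ideal \cite{Carr}. Cody \cite{Cody} identified it with the \emph{weakly compact ideal} $\NWC_{\kappa,\lambda}$ arising from Schanker's near supercompactness \cite{Schanker}. For $\lambda=\kappa$, Hellsten \cite{Hellsten} proved that the weakly compact ideal can be $\kappa^+$-saturated, although Solovay's splitting theorem holds for it. For $\lambda>\kappa$, even the first step of such a construction, destroying one weakly compact set while preserving those disjoint from it, was left open in \cite{Cody} for lack of master conditions.

The one-cardinal results suggest $\lambda^+$-saturation as the most one could hope for. In fact the whole ideal can be as saturated as Gitik's restriction of $\NS_{\kappa,\lambda}$.

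\begin{theorem}\label{main}
Suppose $\GCH$ holds, $\kappa<\lambda$, $\cf(\lambda)\geq\kappa$, $U$ is a normal fine measure on $P_\kappa\lambda$ and $1\leq n<\omega$.
\begin{enumerate}
\item There is a cofinality-preserving extension in which $\lambda^{<\kappa}=\lambda$ and $\Pi^1_n(\kappa,\lambda)$ is a proper $\kappa^+$-saturated ideal.
\item If $\lambda$ is regular, there is a cofinality-preserving extension in which $\GCH$ holds and $\Pi^1_n(\kappa,\lambda)$ is a proper $\lambda^+$-saturated ideal.
\end{enumerate}
In both extensions $U\subseteq\Pi^1_n(\kappa,\lambda)^*$.
\end{theorem}

Both parts are optimal, by the following theorem. Its proof uses only standard ideas; for related non-saturation results see \cite{Abe96} and \cite{Hellsten}.

\begin{theorem}\label{limits}
Suppose $\kappa$ is inaccessible, $\kappa<\lambda=\lambda^{<\kappa}$, $1\leq n<\omega$ and $W\subseteq P_\kappa\lambda$ is $\Pi^1_n$-indescribable. Let $I=\Pi^1_n(\kappa,\lambda)\res W$.
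\begin{enumerate}
\item If $\theta\in[\kappa,\lambda]$ is regular and $2^{<\theta}\leq\lambda$, then $I$ is not $\theta$-saturated.
\item If $\GCH$ holds and $\lambda$ is singular, then $I$ is not $\lambda^+$-saturated.
\end{enumerate}
\end{theorem}

In Section \ref{forcing} we introduce a forcing which makes prescribed sets $\Pi^1_n$-describable, and we construct master conditions for it. In Section \ref{saturation} we prove Theorems \ref{main} and \ref{limits}. The plan of destroying all null sets of an ideal induced by a generic embedding comes from Jech--Woodin \cite{JW}, Gitik \cite{Gitik} and Hellsten \cite{Hellsten}. Forcing a $\Pi^1_n$ statement whose truth value is invisible to simpler formulas is an idea used by Hauser \cite{Hauser}. Our master conditions rely on Solovay's theorem about the supremum function \cite{Solovay} and on a non-reflection property modelled on that of Koszmider's semimorasses \cite{Koszmider}.

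In Section \ref{applications} we give applications. The next theorem, with $J=\NWC_{\kappa,\lambda}\res W$, answers \cite[Question 7.1]{Cody} under the standing assumption $\lambda^{<\kappa}=\lambda$ of that theory.

\begin{theorem}\label{shooting}
Suppose $\GCH$ holds, $\kappa$ is inaccessible, $\kappa<\lambda$, $\cf(\lambda)\geq\kappa$ and $J\supseteq\NWC_{\kappa,\lambda}$ is a proper normal ideal. There is a cofinality-preserving extension in which every set in $J^*$ contains a $1$-club and every set in $J^+$ is weakly compact. If $\lambda$ is regular then $\GCH$ can be preserved.
\end{theorem}

The case $\lambda=\kappa^+$ of the following answers \cite[Questions 7.4 and 7.7]{Cody}.

\begin{theorem}\label{nonreflecting}
Suppose $\GCH$ holds, $\kappa<\lambda$, $\cf(\lambda)\geq\kappa$ and $P_\kappa\lambda$ is weakly compact. There is a cofinality-preserving extension with a weakly compact $C\subseteq P_\kappa\lambda$ such that $C\cap P_{\kappa_x}x$ is weakly compact in $P_{\kappa_x}x$ for no $x\in P_\kappa\lambda$. There $\kappa$ is nearly $\lambda$-supercompact but not $\lambda$-supercompact. If $\lambda$ is regular then $\GCH$ can be preserved.
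\end{theorem}

We end with some questions which our method leaves open.

\section{Preliminaries on indescribability and elementary embeddings}

Throughout, $\kappa$ is inaccessible and $\kappa<\lambda=\lambda^{<\kappa}$. We write $\kappa_x=|x\cap\kappa|$, and $[x]^\omega$ is the set of countably infinite subsets of $x$. Baumgartner's hierarchy is given by $V_0(\kappa,A)=A$ and $V_{\alpha+1}(\kappa,A)=V_\alpha(\kappa,A)\cup P_\kappa V_\alpha(\kappa,A)$, with unions at limits. Thus $|V_\kappa(\kappa,\lambda)|=\lambda$.

A \emph{sentence} is always interpreted in $(V_\kappa(\kappa,\lambda),\in)$ expanded by finitely many predicates. It \emph{reflects at} $x\in P_\kappa\lambda$ if $x\cap\kappa=\kappa_x$ and it holds in the substructure $V_{\kappa_x}(\kappa_x,x)$. A set $W$ is \emph{$\Pi^1_n$-indescribable} if each true $\Pi^1_n$ sentence reflects at a member of $W$. So the reflection points of a true $\Pi^1_n$ sentence form a set in $\Pi^1_n(\kappa,\lambda)^*$. By \cite{Abe98}, inaccessibility of $\kappa$ is expressed by a $\Pi^1_1$ sentence, and $\Pi^1_n(\kappa,\lambda)$ is strongly normal: a function choosing an element of $P_{\kappa_x}x$ for each $x$ in a positive set is constant on a positive set.

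A \emph{list} on $W$ is a sequence $\langle d_x:x\in W\rangle$ of functions $d_x:x\to x$. A \emph{thread} for it is a $d:\lambda\to\lambda$ such that for each $a\in P_\kappa\lambda$ there is $x\in W$ with $a\subseteq x$ and $d_x\res a=d\res a$.

A \emph{$\lambda$-embedding} is an elementary $j:M\to N$ between transitive models of $\ZFC^-$ such that $V_\kappa(\kappa,\lambda)$ belongs to $M$ and has size $\lambda$ there, the critical point of $j$ is $\kappa$, $j(\kappa)>\lambda$ and $j''\lambda\in N$. Then $X\in N$ and $j\res X\in N$ for all $X\in H(\lambda^+)^M$.

\begin{lemma}[Carr \cite{Carr}, Schanker \cite{Schanker}, Cody \cite{Cody}]\label{wc}
For $W\subseteq P_\kappa\lambda$ the following are equivalent, and $W$ is called weakly compact when they hold.
\begin{enumerate}
\item $W$ is $\Pi^1_1$-indescribable.
\item Every list on $W$ has a thread.
\item For every transitive $M\prec H(\lambda^+)$ of size $\lambda$ with $W\in M$ and $M^{<\kappa}\subseteq M$, there is a $\lambda$-embedding $j:M\to N$ with $j''\lambda\in j(W)$.
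\end{enumerate}
If $P_\kappa\lambda$ is weakly compact, then $\Pi^1_1(\kappa,\lambda)^*$ is generated by the $1$-clubs.
\end{lemma}

Here a \emph{$1$-club} is a strongly stationary set $C$ which contains every $x$ such that $\kappa_x$ is inaccessible and $C\cap P_{\kappa_x}x$ is strongly stationary in $P_{\kappa_x}x$. About strong stationarity we need only that it follows from weak compactness; see \cite{Cody}.

\begin{lemma}\label{embeddings}
Let $j:M\to N$ be a $\lambda$-embedding in an outer model of $V$, and suppose $N$ and $V$ have the same $P_\kappa\lambda$.
\begin{enumerate}
\item A sentence with predicates $\vec R\in M$ is true in $N$ if and only if $N$ satisfies that the same sentence with predicates $j(\vec R)$ reflects at $j''\lambda$.
\item If $P(\lambda)^N\subseteq V$ and $j''\lambda\in j(W)$, then every list $\vec d\in M$ on $W$ has a thread in $V$.
\end{enumerate}
\end{lemma}

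\begin{proof}
Since $j(u)=j''u$ when $|u|<\kappa$, induction on levels shows that $j$ maps $V_\kappa(\kappa,\lambda)$ isomorphically onto $V_\kappa(\kappa,j''\lambda)^N$. This isomorphism respects the predicates and lies in $N$, which gives (1). For (2), the function $d=j^{-1}\circ j(\vec d)_{j''\lambda}\circ j\res\lambda$ is in $N$, hence in $V$. For $a\in P_\kappa\lambda$, the set $j''\lambda$ witnesses the $j$-image of the requirement on $d\res a$.
\end{proof}

\section{Making subsets of $P_\kappa\lambda$ describable}\label{forcing}

Fix $n\geq1$ and a cardinal $\nu\in\{\kappa,\lambda\}$ with $\nu^{<\nu}=\nu$, and assume $2^\lambda=\lambda^+$. Conditions will have size less than $\nu$. The two values of $\nu$ give the two parts of Theorem \ref{main}.

\subsection{Two auxiliary sets}

Let $\K$ consist of the triples $(a,\rho,s)$ such that $a\in P_\nu\lambda$, $\rho:a\times a\to\nu$, $s\subseteq[a]^\omega$, $|s|<\nu$ and
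\begin{equation}\label{rho}
\text{if $z\in s$ and $\xi\in a\setminus z$, then $z$ is not closed under $\rho(\xi,\cdot)$.}
\end{equation}
Put $(a',\rho',s')\leq(a,\rho,s)$ if $a\subseteq a'$, $\rho\subseteq\rho'$ and $s=s'\cap P(a)$.

\begin{lemma}\label{K}
$\K$ is ${<}\nu$-directed closed and $\nu^+$-c.c., has size $\lambda$, and forces $2^\nu\geq\lambda$. The union $(\lambda,\rho,S)$ of a generic filter satisfies \eqref{rho}, the set $S$ is stationary in $[\lambda]^\omega$, and $|S\cap P(a)|<\nu$ for all $a\in P_\nu\lambda$.
\end{lemma}

\begin{proof}
Unions of directed sets of size less than $\nu$ are lower bounds. The chain condition is trivial if $\nu=\lambda$. If $\nu=\kappa$, then among $\kappa^+$ conditions there are two, $(a,\rho,s)$ and $(a',\rho',s')$, with the same restriction to $a\cap a'$. Take their union and give $\rho$ a value $\beta\in\kappa\setminus(a\cup a')$ on the remaining pairs. For $z\in s$ and $\xi\in a'\setminus a$, either $z\subseteq a'$, so that $z\in s'$, or $\rho(\xi,\cdot)$ takes the value $\beta$ on $z$. By symmetry \eqref{rho} holds, and we have a common extension.

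Any $\eta\notin a$ can be added to $a$, with $\rho(\eta,\cdot)$ constant outside $a$ and with $\rho(\cdot,\eta)$ injective on $a$. Taking $\eta<\nu$ shows that the functions $\rho(\xi,\cdot)\res\nu$ are distinct, so $2^\nu\geq\lambda$. The bound on $|S\cap P(a)|$ follows from the definition of the order.

For stationarity, let $\mathcal N$ be a countable elementary submodel containing a given condition and a name for a function $\lambda^{<\omega}\to\lambda$. Take an $\mathcal N$-generic descending sequence of conditions $(a_m,\rho_m,s_m)\in\mathcal N$ below the given one, with union $(a,\rho,s)$. This forces $z=\mathcal N\cap\lambda$ to be closed under the function, and $z$ is contained in $a$ but in no $a_m$. If $\xi\in a_m\setminus z$, choose $\eta\in z$ with $\rho(\cdot,\eta)$ injective on $a_m$. This injection belongs to $\mathcal N$, so $\rho(\xi,\eta)\notin z$. Hence $(a,\rho,s\cup\{z\})$ is a lower bound of the sequence.
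\end{proof}

For the rest of the section we work in an extension $V_1$ by $\K$.

\begin{lemma}\label{Z}
There is a $\Pi^1_1$ sentence $\sigma$, true in every countably closed ${<}\nu$-distributive extension of $V_1$, whose set $Z$ of reflection points has the following properties. For $x\in Z$, $\kappa_x$ is inaccessible. If $\nu=\kappa$, then $|x|\leq2^{\kappa_x}$ for $x\in Z$. If $\nu=\lambda$, then $\sup$ is injective on $Z$.
\end{lemma}

\begin{proof}
Let $\sigma$ assert that $\kappa$ is inaccessible. If $\nu=\kappa$, let it also assert that a fixed $\lambda$-sequence of distinct subsets of $\kappa$ is injective.

If $\nu=\lambda$ we follow Solovay. Fix $c:\lambda\to\lambda$ taking each value stationarily often on ordinals of cofinality $\omega$. Use as predicates the maps $z\mapsto\sup z$ and $z\mapsto c(\sup z)$ on $[\lambda]^\omega$. Let $\sigma$ also assert that these maps are total, that $\lambda$ has no largest element, and that for each $\xi<\lambda$ every unbounded subset of $\lambda$ has a countably infinite subset $z$ with $c(\sup z)=\xi$. Countably closed forcing preserves the relevant stationary sets. If $x,y\in Z$ have the same supremum, then $x\cap y$ is unbounded in it, since both sets are closed under countable suprema. So each $\xi\in x$ is $c(\sup z)$ for some $z\subseteq x\cap y$, whence $\xi\in y$. By symmetry $x=y$.
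\end{proof}

\subsection{The forcing}

For $x\subseteq\lambda$, an \emph{$x$-tuple} is a possibly empty sequence of at most $n+1$ functions from $x$ to $x\cap\nu$. A \emph{guessing function} on $x$ is a map $T$ assigning a $z$-tuple to each $z\in S\cap P(x)$. It \emph{misses} the $x$-tuple $\vec A$ if $T(z)\neq\vec A\res z$ for all $z\in S\cap P(x)$. Let $\varphi_0(\vec A)$ be true, and let $\varphi_{k+1}(\vec A)$ say
\[\text{for every $B:x\to x\cap\nu$, if $T$ misses $\vec A^\frown B$ then $\neg\varphi_k(\vec A^\frown B)$.}\]
For uncountable $x$, let $\Phi(x,T,F)$ be the conjunction of
\[F:x\to x\cap\nu,\qquad \{z:T(z)\neq\varnothing\}\text{ is stationary in }[x]^\omega,\qquad\varphi_n(\langle F\rangle).\]
If $T$ and $F$ live on a larger set, we first restrict them to $x$. Then $\Phi(\lambda,T,F)$ is a $\Pi^1_n$ sentence, which reflects at $x\in Z$ exactly when $\Phi(x,T,F)$ holds. The stationarity clause has the following consequence.
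\begin{itemize}
\item[$(\dagger)$] Suppose $\Phi(x,T,F)$ holds and each $z\subseteq x$ with $T(z)\neq\varnothing$, with at most one exception, is contained in one of countably many sets $a_m$. Then $x\subseteq a_m$ for some $m$.
\end{itemize}

A \emph{node} is a nonempty sequence $t$ of at most $n+1$ ordinals below $\lambda^+$ such that no two consecutive entries are odd, and the last entry is odd if $|t|=n+1$. Its \emph{parity} is that of its last entry, and its \emph{height} is $h(t)=n+1-|t|$. Nodes of length $1$ are \emph{roots}, and we identify them with ordinals. Order the nodes by largest entry, then by length, then lexicographically. This order $\lhd$ has type $\lambda^+$.

A \emph{precondition} $p$ consists of the following:
\begin{itemize}
\item a \emph{support} $s(p)$, a set of fewer than $\nu$ nodes closed under nonempty initial segments, and a \emph{base} $a(p)\in P_\nu\lambda$;
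\item a function $F^p_t:a(p)\to\nu$ for each $t\in s(p)$;
\item a guessing function $T^p_i$ on $a(p)$ for each root $i\in s(p)$.
\end{itemize}
Write $\vec F_t=\langle F_{t\res1},\dots,F_t\rangle$. Preconditions are ordered by extension. Two of them \emph{agree} if they give the same values wherever both are defined. The \emph{filled union} of pairwise agreeing preconditions is obtained from their union, with base $a$, by setting each missing value of a $T_i$ to $\varnothing$ and each missing value of an $F_t$ to $\min(\nu\setminus a)$. The support and base may be enlarged before filling; unless we say so, they are not.

A \emph{code} is a set of at most $\lambda$ pairs $(r,x)$, where $r$ is a precondition and $x\in Z$. Fix a sequence of codes $\vec\tau=\langle\tau_i:i<\lambda^+\rangle$ such that all nodes occurring in $\tau_i$ have their entries below $i$.

\begin{definition}
$\R$ is the set of preconditions $p$ such that, for each root $i\in s(p)$:
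\begin{itemize}
\item[(C1)] $T^p_i(z)\neq\vec F^p_t\res z$ whenever $z\in S\cap P(a(p))$ and $t\in s(p)$ begins with $i$;
\item[(C2)] if $(r,x)\in\tau_i$, $x\subseteq a(p)$ and $r$ agrees with $p$, then $\neg\Phi(x,T^p_i,F^p_i)$.
\end{itemize}
A set $b$ of nodes is \emph{closed} if it is closed under nonempty initial segments and contains the nodes occurring in $\tau_i$ for each root $i\in b$. For closed $b$, let $\R_b=\{p\in\R:s(p)\subseteq b\}$.
\end{definition}

The closure of a set of at most $\lambda$ nodes has size at most $\lambda$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The filled union of two agreeing conditions is a condition, even after enlarging the support and base.
\item If $\eta\notin a(p)$, then $p$ has an extension with arbitrarily prescribed values $F_t(\eta)$ for $t\in s(p)$.
\item Let $\langle p_\xi:\xi<\delta\rangle$ be descending, with $\delta<\nu$ a limit. Suppose $\cf(\delta)=\omega$, or the sequence is \emph{continuous}, meaning that each limit term is the filled union of its predecessors. Then its filled union is a condition.
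\item For closed $b\subseteq c$, $\R_b$ is a regular suborder of $\R_c$. Each $\R_b$ is countably closed, $\nu$-strategically closed and $\nu^+$-c.c.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the conditions be $p$ and $q$, and suppose $T_i(z)=\vec F_t\res z$ in the filled union. This value is nonempty, so we may assume it comes from $p$. Then $z\subseteq a(p)$, and $t\notin s(p)$ by (C1). The value used to fill $F_t$ is not in $z$, so $t\in s(q)$ and $z\subseteq a(q)$. This contradicts (C1) for $q$. If (C2) failed at $i$ and $(r,x)$, then by $(\dagger)$ one of $p,q$ would have $i$ in its support and $x$ inside its base, and would itself violate (C2).

(2) Put $T_i(z)=\varnothing$ for all new $z$ and argue in the same way.

(3) Every nonempty $T_i(z)$ comes from some $p_\xi$, so (C1) holds. For (C2) it suffices to show that $\Phi(x,T_i,F_i)$ implies $x\subseteq a(p_\xi)$ for some $\xi$. If $\cf(\delta)=\omega$, use $(\dagger)$. Otherwise suppose there is no such $\xi$, fix $\xi_0$ with $i\in s(p_{\xi_0})$, and for $\eta\in x$ let $\ell(\eta)$ be least with $\eta\in a(p_{\ell(\eta)})$. For club many $z\in[x]^\omega$, the set $\ell''z$ has no maximum and has supremum $\xi\in(\xi_0,\delta)$. Such a $z$ is contained in $a(p_\xi)$ and in no earlier base. If $z\in S$, continuity gives $T_i(z)=\varnothing$. So $\Phi(x,T_i,F_i)$ fails.

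(4) By (1), compatibility is agreement. Since $b$ is closed, the restriction $p\res b$ of a condition is a condition, and any extension of $p\res b$ in $\R_b$ agrees with $p$. This gives regularity. The closure properties follow from (3). Conditions are partial functions of size less than $\nu$ with at most $\nu$ possible values at each point, so the $\Delta$-system lemma gives the chain condition.
\end{proof}

A generic $g\subseteq\R_b$ yields functions $F_t$ and $T_i$ on all of $\lambda$. For a code $\tau$ put $\tau^g=\{x:(r,x)\in\tau\text{ for some }r\in g\}$.

\begin{lemma}\label{generic}
Let $g\subseteq\R_b$ be generic, and suppose $b$ contains all nodes beginning with $i$. In $V_1[g]$, $\Phi(\lambda,T_i,F_i)$ holds if and only if $i$ is odd. If $i$ is odd, then $\tau_i^g\in\Pi^1_n(\kappa,\lambda)$.
\end{lemma}

\begin{proof}
By (C1), $T_i$ misses $\vec F_t$ for every $t$ beginning with $i$. We claim that for any other nonempty $\lambda$-tuple $\vec A$, the set $\{z:T_i(z)=\vec A\res z\}$ is stationary.

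Let $p$ force that $\vec A$ is such a tuple. Take a countable elementary submodel $\mathcal N$ containing $p$, $i$, the forcing, a name for $\vec A$ and a name for a function $\lambda^{<\omega}\to\lambda$, with $z=\mathcal N\cap\lambda\in S$. Let $\langle p_m:m<\omega\rangle$ be an $\mathcal N$-generic descending sequence below $p$, with terms in $\mathcal N$. It forces $z$ to be closed under the function and decides $\vec A\res z$ to be a $z$-tuple $u$. The set $z$ is contained in the union of the bases, but in no single base. Let $q$ be the filled union, changed by putting $T^q_i(z)=u$.

By $(\dagger)$, $q$ satisfies (C2). For (C1), let $t\in s(p_m)$ begin with $i$. If $t\in\mathcal N$, then $u\neq\vec F^q_t\res z$ by $\mathcal N$-genericity. Suppose $t\notin\mathcal N$. By Lemma \ref{basic}(2) there is $\eta\in z$ such that $t'\mapsto F^q_{t'}(\eta)$ is injective on $s(p_m)$. This injection lies in $\mathcal N$, so $F^q_t(\eta)\notin z$, and again $u\neq\vec F^q_t\res z$. Thus $q$ is a condition below every $p_m$, proving the claim.

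The claim, applied to a constant function, gives the stationarity clause of $\Phi$. Distinct nodes carry distinct functions, so the missed one-step extensions of $\vec F_t$ correspond exactly to the children of $t$. Nodes of height $0$ are odd, and a node of positive height is odd exactly when it has no odd child. By induction on height, $\varphi_{h(t)}(\vec F_t)$ holds if and only if $t$ is odd. Finally, by (C2) and distributivity, $\Phi(\lambda,T_i,F_i)$ reflects at no member of $\tau_i^g$.
\end{proof}

\subsection{Absoluteness}

Call $\vec\tau$ \emph{universal} if every code occurs at unboundedly many even and unboundedly many odd indices. There are $\lambda^+$ codes, so universal sequences exist. A closed set $D$ is \emph{rich} if it contains every node whose root is in $D$, and every even root $i$ such that all nodes occurring in $\tau_i$ are in $D$. The set of all nodes is rich.

\begin{lemma}\label{absolute}
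Suppose $\vec\tau$ is universal, $D$ is rich and $R\subseteq\R$ is generic. Every $\Pi^1_n$ sentence true in $V_1[R\cap\R_D]$ is true in $V_1[R]$.
\end{lemma}

\begin{proof}
Let $D_0,D_1$ be rich. A \emph{$k$-isomorphism} is a tree isomorphism $e:b_0\to b_1$ between closed sets $b_l\subseteq D_l$ of size at most $\lambda$ which carries $\tau_i$ to $\tau_{e(i)}$ for every root $i\in b_0$ and preserves the parity of nodes of height at most $k$. As (C1) and (C2) do not mention parity, $e$ induces an isomorphism $\R_{b_0}\cong\R_{b_1}$.

Suppose $1\leq k\leq n$ and $b_0\subseteq b_0'\subseteq D_0$, with $b_0'$ closed and of size at most $\lambda$. We extend a $k$-isomorphism $e$ to a $(k-1)$-isomorphism with domain $b_0'$, treating new nodes in $\lhd$-order.
\begin{itemize}
\item Send a new root $i$ to an unused even root with code $e(\tau_i)$. One exists in $D_1$ by universality and richness.
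\item Send a new child $t$ of a node $u$ to an unused child of $e(u)$. Choose it even if $h(t)\geq k$, and of the parity of $t$ otherwise.
\end{itemize}
Even children of positive height are always available. An odd child is needed only when $t$ is odd and $h(u)\leq k$. Then $u$ is even, hence so is $e(u)$, whether $u$ is old or new, and an odd child is available.

We now show by induction on $k\leq n$ that, for a $k$-isomorphism $e$, a condition $p\in\R_{b_0}$, a tuple $\dot A$ of $\R_{b_0}$-names for predicates and a $\Pi^1_k$ formula $\psi$,
\[p\Vdash_{\R_{D_0}}\psi(\dot A)\iff e(p)\Vdash_{\R_{D_1}}\psi(e(\dot A)).\]
For $k=0$ this follows from regularity and the absoluteness of first-order truth. Let $\psi$ be $\forall B\,\neg\chi$, with $\chi$ a $\Pi^1_{k-1}$ formula. If the left side fails, some $q\leq p$ forces $\chi(\dot A,\dot B)$ for a nice name $\dot B$. This name involves at most $\lambda$ nodes. Extend $e$ to a $(k-1)$-isomorphism $e'$ covering $q$ and $\dot B$. By induction $e'(q)\leq e(p)$ forces $\chi(e(\dot A),e'(\dot B))$, so the right side fails. The converse is symmetric.

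To finish, let $D_0=D$, let $D_1$ be the set of all nodes, and let $e$ be the identity on a closed subset of $D$ which covers the relevant condition and names.
\end{proof}

\subsection{Master conditions}

\begin{lemma}\label{master}
Let $b\subseteq c$ be closed with $|b|\leq\lambda$, let $R\subseteq\R_c$ be generic over $V_1$, and let $g=R\cap\R_b$. Let $M$ be $V_1$, or a transitive elementary submodel of $H(\lambda^+)^{V_1}$ containing $\rho$, $S$, the predicates of $\sigma$, $b$ and $\vec\tau\res b$. Suppose that in some outer model $j:M\to N$ is a $\lambda$-embedding with $g\in N$ and $P(\lambda)^N\subseteq V_1[R]$. Put
\[m_b=\bigcup j''g,\qquad a^*=\bigcup\{j(a):a\in P_\nu\lambda\}.\]
Suppose $q\in j(\R_b)$ agrees with $m_b$, $a^*\subseteq a(q)$, and each root $i\in b$ with $j(i)\notin s(q)$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $N\models\neg\Phi(\lambda,T_i,F_i)$;
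\item[(b)] $q$ agrees with no $r$ such that $(r,j''\lambda)\in j(\tau_i)$.
\end{enumerate}
Then the filled union $q^+$ of $q$ and $m_b$ belongs to $j(\R_b)$.
\end{lemma}

\begin{proof}
We work in $N$, which contains $j''g$. Each countable subset of $a^*$ is contained in some $j(a)$ with $a\in P_\nu\lambda$, so $m_b$ is a precondition with base $a^*$. Note that $a(q^+)=a(q)$.

Suppose (C1) fails for a node $t$ and a set $z$. Then $t\notin s(q)$. The value used to fill $F_t$ is not in $z$, so $z\subseteq a^*$. But then (C1) fails already in $j(p)$ for some $p\in g$, which is impossible.

Suppose (C2) fails for a root $k$ and $(r,y)\in j(\vec\tau\res b)_k$. Then $k\notin s(q)$, so $y\subseteq a^*$ by $(\dagger)$. Moreover $y$ is contained in no $j(a)$ with $a\in P_\nu\lambda$, for otherwise (C2) would fail in some $j(p)$ with $p\in g$. We know that $y\in j(Z)$ and that $j(S)\cap[y]^\omega$ is stationary.

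We claim that $y=j''\lambda$. If $\nu=\lambda$, then $\sup y=\sup j''\lambda$. Since $\sigma$ is true in $N$, Lemma \ref{embeddings} gives $j''\lambda\in j(Z)$, and the claim follows from Lemma \ref{Z}. If $\nu=\kappa$, then $y\subseteq j''\lambda$ and $|y|\geq\kappa$. By Lemma \ref{Z} and the inaccessibility of $\kappa$, we have $\kappa\subseteq y$. So for every $\xi<\lambda$ the set $y$ is closed under $j(\rho)(j(\xi),\cdot)$, which maps $j''\lambda$ into $\kappa$. By stationarity some $z\in j(S)\cap[y]^\omega$ is closed under it too, and then $j(\xi)\in z$ by \eqref{rho}. This proves the claim.

Next, $k$ is in the range of $j$. Indeed, $k\in j(s)$ for some $s\in P_\nu b$. By Lemma \ref{basic}(2) there are $p\in g$ and $\eta$ such that $\pi(t)=F^p_t(\eta)$ defines an injection on $s$. By the first clause of $\Phi$, the value $j(\pi)(k)=F^{q^+}_k(j(\eta))$ lies in $y=j''\lambda$. Hence $k=j(i)$ for some $i\in s$.

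Now $j\res\lambda$ is an isomorphism between $(\lambda,T_i,F_i)$ and the restriction of $(T^{q^+}_k,F^{q^+}_k)$ to $y$. So $\Phi(\lambda,T_i,F_i)$ holds in $N$, and (a) fails. As $r$ agrees with $q$, (b) fails too, a contradiction.
\end{proof}

\section{Saturation of the indescribability ideals}\label{saturation}

\subsection{The preparation}\label{preparation}

Suppose $V\models\GCH$ and $P_\kappa\lambda$ is weakly compact. Let $\nu=\kappa$, or let $\nu=\lambda$ if $\lambda$ is regular and $\GCH$ is to be preserved.

We use the following facts about Woodin's fast function forcing $\F_\kappa\subseteq V_\kappa$ from \cite[Section 1]{Hamkins}. It preserves cofinalities and $\GCH$. It adds a partial function $f$ from $\kappa$ to $\kappa$ whose domain consists of inaccessible cardinals closed under $f$. Below $\{\langle\gamma,\alpha\rangle\}$ it is the product of $\F_\gamma$ and a ${\leq}\alpha$-closed poset. Finally, the ultrapower by any normal fine measure on $P_\kappa\lambda$ lifts to such an ultrapower $j$ of $V_0=V[f]$ with $j(f)(\kappa)=\lambda$.

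\begin{lemma}\label{fast}
If $W$ is weakly compact in $V$, then $W_f=\{x\in W:f(\kappa_x)=\ot(x)\}$ is weakly compact in $V_0$.
\end{lemma}

\begin{proof}
Take $j:M\to N$ as in Lemma \ref{wc}(3), where $M$ contains a name for a given list on $W_f$. Factor $j(\F_\kappa)$ below $\{\langle\kappa,\lambda\rangle\}$, force over $V_0$ with the upper factor, and lift $j$ to $M[f]$. Then $j''\lambda\in j(W_f)$. By Easton's lemma the upper factor adds no subsets of $\lambda$ to $N[f]$, so Lemma \ref{embeddings}(2) gives a thread in $V_0$.
\end{proof}

In $V_0$ define an Easton support iteration $\P$ of length $\kappa$. Put $\nu_\alpha=\alpha$ if $\nu=\kappa$, and $\nu_\alpha=f(\alpha)$ if $\nu=\lambda$. Stage $\alpha$ is trivial unless $f(\alpha)$ is a cardinal above $\alpha$ and $\nu_\alpha$ is regular. In that case we force with the lottery sum of all $\nu_\alpha$-strategically closed $\nu_\alpha^+$-c.c.\ posets in $H(f(\alpha)^{++})$. That is, the generic selects one of these posets and is generic for it.

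The poset $\P$ is $\kappa$-c.c.\ and has size $\kappa$. For regular $\gamma$, the stages with $\nu_\alpha\leq\gamma$ form a poset which is $\gamma^+$-c.c.\ below a dense set of conditions, and the remaining stages add no $\gamma$-sequences. So $\P$ preserves cofinalities. When $\nu=\lambda$, the usual count of names shows that it preserves $\GCH$.

Let $G*K\subseteq\P*\dot\K$ be generic and put $V_1=V_0[G][K]$. Section \ref{forcing} applies to $V_1$. Every extension of $V_1$ by some $\R_b$ has the cofinalities of $V$, satisfies $\lambda^{<\kappa}=\lambda$, and satisfies $\GCH$ if $\nu=\lambda$.

\subsection{The saturated ideal}

\begin{proof}[Proof of Theorem \ref{main}]
We make $\Pi^1_n(\kappa,\lambda)$ proper and $\nu^+$-saturated. Let $j:V_0\to N_0$ be the lifted ultrapower by $U$, with $j(f)(\kappa)=\lambda$. Then $N_0$ is closed under $\lambda$-sequences, $|j(\lambda^+)|=\lambda^+$, and $j''\lambda^+$ is cofinal in $j(\lambda^+)$. The model $N_0[G][K]$ has the same $H(\lambda^+)$ as $V_1$ and satisfies $2^\lambda=\lambda^+$. So we may choose a universal $\vec\tau$ in it, and both models compute the same $\R$. The final model will be an extension of $V_1$ by $\R_D$ for a suitable rich set $D$.

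\emph{Lifting to $V_1$.} Let $R\subseteq\R$ be generic over $V_1$. At stage $\kappa$ of $j(\P)$ select $\K*\dot\R$ and use $K*R$. By the chain condition, $N_0[G][K][R]$ is closed under $\lambda$-sequences in $V_1[R]$. The rest of $j(\P)$ is $\lambda^{++}$-strategically closed there and has $\lambda^+$ dense sets as counted in $V_1[R]$, so we can build a generic for it in $V_1[R]$. In the same way we build a generic for $j(\K)$ below $\bigcup j''K$. We obtain, in $V_1[R]$, an embedding
\[j:V_1\to N_1\]
with $R\in N_1$ and $N_1$ closed under $\lambda$-sequences. Let $\langle A_t:t\text{ a node}\rangle$ list $H(j(\lambda^+))^{N_1}$, with each element appearing cofinally often. Fix $\R$-names for all these choices, and for a wellordering used to make the choices below.

\emph{Choosing $D$.} By recursion along $\lhd$ we define, in $V_1$, closed sets $D_t=\{u\in D:u\lhd t\}$ and $\R$-names for a descending sequence of conditions
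\[q_t\in j(\R_{D_t})\quad\text{with}\quad q_t\text{ extending }m_{D_t}.\]
Given $D_t$ and the name for $q_t$, put $t$ into $D$ if and only if $D_t\cup\{t\}$ is closed and, in case $t$ is an odd root,
\begin{equation}\label{safe}
\Vdash_\R\ q_t\text{ agrees with no $r$ such that }(r,j''\lambda)\in j(\tau_t).
\end{equation}

To define $q_t$, first define $q_t^-$. At the first node it has empty support and base $a^*$. If $t$ is the $\lhd$-successor of $u$, it is $q_u$. At a limit it is the filled union of $\langle q_u^-:u\lhd t\rangle$. This continuous sequence belongs to $N_1$ and has length less than $j(\kappa)$, so $q_t^-$ is a condition by Lemma \ref{basic}(3).

The restriction of $m_{D_t}$ to $j(D_u)$ is $m_{D_u}$ for $u\lhd t$, so $q_t^-$ agrees with $m_{D_t}$. A root $i\in D_t$ with $j(i)\notin s(q_t^-)$ must be the immediate predecessor of $t$. If $i$ is even, it satisfies (a) of Lemma \ref{master}, by Lemma \ref{generic} applied to $R$. If $i$ is odd, it satisfies (b), by \eqref{safe}. Hence the filled union of $q_t^-$ and $m_{D_t}$ is in $j(\R_{D_t})$. Let $q_t\in j(\R_{D_t})$ extend it, and also extend a member of $A_t$ if $A_t$ is a maximal antichain of $j(\R_{D_t})$. This completes the recursion. The set $D$ is rich by construction.

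\emph{The induced ideal.} Put $g=R\cap\R_D$ and $V_2=V_1[g]$. By the chain condition and the continuity of $j$ at $\lambda^+$, each maximal antichain of $j(\R_D)$ in $N_1$ is a maximal antichain of $j(\R_{D_t})$ for all large $t$. So the $q_t$ generate an $N_1$-generic filter $H\subseteq j(\R_D)$. It contains $j''g$, and $j$ lifts in $V_1[R]$ to $j:V_2\to N_1[H]$. In $V_2$ define
\[I=\{Y\subseteq P_\kappa\lambda:\ \Vdash_{\R/g}\ j''\lambda\notin j(Y)\}.\]
This is a proper ideal with $U\subseteq I^*$. It is $\nu^+$-saturated because $\R/g$ is $\nu^+$-c.c. It remains to show that $I=\Pi^1_n(\kappa,\lambda)$ in $V_2$.

Suppose $Y\notin I$ and $\psi$ is a $\Pi^1_n$ sentence true in $V_2$. Choose $R$ extending $g$ so that $j''\lambda\in j(Y)$. By Lemma \ref{absolute}, $\psi$ is true in $V_1[R]$, and hence in $N_1[H]$, which has the same subsets of $\lambda$. By Lemma \ref{embeddings}(1) and elementarity, $\psi$ reflects at a member of $Y$. So $Y$ is $\Pi^1_n$-indescribable.

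Suppose $Y\in I$. Since $\sigma$ is true in $V_2$, we may assume $Y\subseteq Z$. Take an $\R_D$-name $\dot Y$ for it and $p\in g$ with $p\Vdash_\R j''\lambda\notin j(\dot Y)$. For each $x\in Z$ choose a maximal antichain among the conditions $r\leq p$ in $\R_D$ forcing $x\in\dot Y$, and let $\tau$ be the code consisting of the resulting pairs $(r,x)$. Then $\tau^g=Y$, and every condition of $\R$ forces $j''\lambda\notin j(\tau)^H$.

By genericity of $H$, it is forced that for all large $t$, the condition $q_t$ is incompatible with, and so does not agree with, every $r$ such that $(r,j''\lambda)\in j(\tau)$. Since $\R$ is $\lambda^+$-c.c., a single bound on $t$ is forced to work. Take an odd root $i$ above this bound with $\tau_i=\tau$. Then $D_i\cup\{i\}$ is closed and \eqref{safe} holds, so $i\in D$. By Lemma \ref{generic}, $Y=\tau_i^g\in\Pi^1_n(\kappa,\lambda)$.
\end{proof}

\subsection{Optimality}

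\begin{proof}[Proof of Theorem \ref{limits}]
In both parts we may suppose that $I$ is $\lambda^+$-saturated. Then $\mathbb B=P(P_\kappa\lambda)/I$ is complete, and each generic ultrapower $N$ is wellfounded and closed under $\lambda$-sequences in the extension $V[G]$ \cite{Foreman}. By strong normality, $N$ and $V$ have the same $P_\kappa\lambda$. By Lemma \ref{embeddings}(1), true $\Pi^1_1$ sentences remain true in $N$. Apply this to the assertion that a given $\lambda$-sequence lists all bounded subsets of a cardinal $\theta\leq\lambda$. We see that if $2^{<\theta}\leq\lambda$, then $\mathbb B$ adds no bounded subsets of $\theta$.

On the other hand, below every positive $X\subseteq W$ some condition adds a subset of $\lambda$. For let $X'$ be the set of $x\in X$ such that $\kappa_x$ is inaccessible and $X\cap P_{\kappa_x}x$ is not $\Pi^1_n$-indescribable in $P_{\kappa_x}x$. Given a true $\Pi^1_n$ sentence implying inaccessibility, a reflection point $x\in X$ with $\kappa_x$ least belongs to $X'$. So $X'$ is positive. If $X'\in G$, then $X$ is not $\Pi^1_n$-indescribable in $N$, and so $P(\lambda)^N\neq P(\lambda)^V$. In particular $\mathbb B$ is atomless.

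(1) Suppose $\mathbb B$ is $\theta$-c.c. Define $b_t\in\mathbb B$ for $t\in2^{<\theta}$ by starting with $1$, splitting each nonzero $b_t$ into two nonzero parts, and taking meets at limits. As no bounded subset of $\theta$ is added, the nonzero elements of each level form a maximal antichain. List the $t$ with $b_t\neq0$ as $\langle t_\alpha:\alpha<\lambda\rangle$, allowing repetitions, and let $X_\alpha$ represent $b_{t_\alpha}$. The filter $I^*$ contains the sets
\[\{x:x\in X_\alpha\text{ for some $\alpha\in x$ with }t_\alpha\in2^\xi\}\qquad(\xi<\theta),\]
and the complement of $X_\alpha\cap X_\beta$ whenever $t_\alpha$ and $t_\beta$ are incomparable. A diagonal intersection of these $\lambda$ sets is weakly compact. Apply Lemma \ref{wc}(3) to it, with all these objects in $M$. The $t_\alpha$ with $j''\lambda\in j(X_\alpha)$ form a branch of length $\theta$. This gives a strictly descending $\theta$-sequence in $\mathbb B$, contradicting the chain condition.

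(2) We use Silver's counting argument to show that $\mathbb B$ adds no subset of $\lambda$, a contradiction. Let $\mu=\cf(\lambda)\geq\kappa$. In $V$ fix a continuous sequence of cardinals $\langle\lambda_\xi:\xi<\mu\rangle$ cofinal in $\lambda$, an enumeration of each $P(\lambda_\xi)$ in type $\lambda_\xi^+$, and injections $e_{\xi,\gamma}:\gamma+1\to\lambda_\xi$ for $\gamma<\lambda_\xi^+$. Work in $V[G]$, which has the same bounded subsets of $\lambda$ and the same $\lambda^+$. For $A\subseteq\lambda$ let $f_A(\xi)$ be the index of $A\cap\lambda_\xi$.

If $f_A\leq f_B$ on a stationary set, then by Fodor's lemma $\xi\mapsto e_{\xi,f_B(\xi)}(f_A(\xi))$ is bounded below $\lambda$ on a stationary set. So $A$ is determined by $B$ and a bounded subset of $\lambda$. It follows that for each $B$ there are at most $\lambda$ such $A$, and that they all lie in $V$ if $B$ does. Given any $A$, the first conclusion, with the roles reversed, yields $B\in V$ with $f_A<f_B$ on a club. By the second, $A\in V$.
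\end{proof}

\section{Applications}\label{applications}

\subsection{Shooting $1$-clubs}

Let $n=1$ and let $V\subseteq V_0\subseteq V_1$ be as in Section \ref{preparation}. Suppose that in $V_1$ we are given sets $X_i\subseteq Z$ for odd $i<\lambda^+$. Put $\tau_i=\{(\varnothing,x):x\in X_i\}$ for odd $i$, and $\tau_i=\varnothing$ otherwise. The set $c$ of odd roots is closed, and these roots have no children. Let $R\subseteq\R_c$ be generic. By Lemmas \ref{Z} and \ref{generic}, neither $P_\kappa\lambda\setminus Z$ nor any $X_i$ is weakly compact in $V_1[R]$.

Let $\vec d\in V_1[R]$ be a list on a set $W\in V_1$. Fix $\gamma<\lambda^+$ such that $\vec d\in V_1[g]$, where $b=c\cap\gamma$ and $g=R\cap\R_b$.

\begin{lemma}\label{lifting}
Let $W'$ be weakly compact in $V$. In an outer model there is a $\lambda$-embedding $j:M\to N$ as in Lemma \ref{master} with $j''\lambda\in j(W')$ and $\vec d\in N$, where $M$ contains $W$ and any prescribed element of $H(\lambda^+)^{V_1}$. If moreover $j''\lambda\in j(W)$ and $j''\lambda\notin j(X_i)$ for all $i\in b$, then $\vec d$ has a thread in $V_1[R]$.
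\end{lemma}

\begin{proof}
In $V_0$ apply Lemmas \ref{fast} and \ref{wc}(3) to $W'_f$, using a model $M'$ which contains $f$, $W'$ and names for all relevant objects. We get $j:M'\to N'$ with $j''\lambda\in j(W')$ and $j(f)(\kappa)=\lambda$. The poset $\K*\dot\R_b$ and a strategy witnessing its strategic closure belong to $M'[G]\subseteq N'[G]$, and it is $\nu^+$-c.c.\ in $N'[G]$. So we may select it at stage $\kappa$ of $j(\P)$ and use $K*g$.

Force over $V_1[R]$ with the rest of $j(\P)$, and then with $j(\K)$ below $\bigcup j''K$. This lifts $j$ to $j:M=M'[G][K]\to N$, and $N$ has the same subsets of $\lambda$ as $N'[G][K][g]\subseteq V_1[R]$.

Under the further hypotheses, Lemma \ref{master} applies to the condition with empty support and base $a^*$, as (b) holds vacuously. So $m_b\in j(\R_b)$. Forcing below $m_b$ lifts $j$ to $M[g]$ and adds no subsets of $\lambda$ to $N$. Now apply Lemma \ref{embeddings}(2).
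\end{proof}

\begin{proof}[Proof of Theorem \ref{shooting}]
In $V$ enumerate $J^*$ as $\langle C_i:i\in c\rangle$, and in $V_1$ put $X_i=Z\setminus C_i$. Let $W\in J^+$, let $\vec d\in V_1[R]$ be a list on $W$, and take $b$ as above. In $V$ let $W'$ be the intersection of $W$ with a diagonal intersection of $\{C_i:i\in b\}$. Then $W'\in J^+$, so $W'$ is weakly compact in $V$. Lemma \ref{lifting} gives an embedding with $j''\lambda\in j(W)$ and $j''\lambda\in j(C_i)$ for all $i\in b$, and hence a thread. Thus $W$ is weakly compact in $V_1[R]$. Each $C_i$ includes $Z\setminus X_i$, so it contains a $1$-club by Lemma \ref{wc}.
\end{proof}

\subsection{Non-reflecting weakly compact sets}

\begin{proof}[Proof of Theorem \ref{nonreflecting}]
In $V_1$ let $X$ be the set of $x\in Z$ such that $P_{\kappa_x}x$ is weakly compact, and put $X_i=X$ for all $i\in c$. The definition of $X$ is absolute to $V_1[R]$.

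Suppose some list $\vec d$ on $P_\kappa\lambda$ has no thread in $V_1[R]$. Take $j:M\to N$ from Lemma \ref{lifting}, with $W'=(P_\kappa\lambda)^V$. Then $\vec d$ has no thread in $N$ either, so $P_\kappa j''\lambda$ is not weakly compact in $N$. Thus $j''\lambda\notin j(X)$, and the lemma gives a thread after all. Therefore $P_\kappa\lambda$ is weakly compact in $V_1[R]$, which means that $\kappa$ is nearly $\lambda$-supercompact.

Take a $1$-club $C\subseteq Z\setminus X$. It is weakly compact. If $C\cap P_{\kappa_x}x$ were weakly compact in $P_{\kappa_x}x$, then $x\in C$ because $C$ is a $1$-club, and so $x\in X$, a contradiction. Finally, a $\lambda$-supercompactness embedding would make $j(C)$ reflect at $j''\lambda$, so there is no such embedding.
\end{proof}

\subsection{Two-cardinal weakly compact diamond}

The principle $\diamondsuit^{\rm wc}_{\kappa,\lambda}$ of \cite{Cody} asserts that there are sets $a_x\subseteq x$ such that $\{x:a_x=A\cap x\}$ is weakly compact for every $A\subseteq\lambda$. These $2^\lambda$ sets have pairwise intersections in $\NWC_{\kappa,\lambda}$. So Theorem \ref{main}(2) yields the following.

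\begin{corollary}
If $\GCH$ holds, $\lambda>\kappa$ is regular and $\kappa$ is $\lambda$-supercompact, then in a cofinality-preserving extension $\GCH$ holds, $P_\kappa\lambda$ is weakly compact and $\diamondsuit^{\rm wc}_{\kappa,\lambda}$ fails.
\end{corollary}

\section{Questions}

\subsection{Intermediate degrees of saturation}
The identification of $y$ with $j''\lambda$ in Lemma \ref{master} uses $\nu\in\{\kappa,\lambda\}$.

\begin{question}
Let $\kappa<\nu<\lambda$ with $\nu$ regular. Can $\NWC_{\kappa,\lambda}$ be proper and $\nu^+$-saturated while $2^{<\nu}=\nu$?
\end{question}

\subsection{Ineffability and consistency strength}
Our argument does not cover Jech's ineffability ideal, and it gives only upper bounds on consistency strength.

\begin{question}
Can the ideal of non-ineffable subsets of $P_\kappa\kappa^+$ be proper and $\kappa^+$-saturated?
\end{question}

\begin{question}
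If $\NWC_{\kappa,\kappa^+}$ is proper and $\kappa^{++}$-saturated, is there an inner model with a cardinal $\delta$ which is $\delta^+$-supercompact?
\end{question}

\begin{thebibliography}{99}
\bibitem{Abe96} Y. Abe, \emph{Saturation of fundamental ideals on $P_\kappa\lambda$}, J. Math. Soc. Japan 48 (1996).
\bibitem{Abe98} Y. Abe, \emph{Combinatorial characterization of $\Pi^1_1$-indescribability in $P_\kappa\lambda$}, Arch. Math. Logic 37 (1998).
\bibitem{BM} D. Burke and Y. Matsubara, \emph{The extent of strength in the club filters}, Israel J. Math. 114 (1999).
\bibitem{Carr} D. M. Carr, \emph{$P_\kappa\lambda$-generalizations of weak compactness}, Z. Math. Logik Grundlag. Math. 31 (1985).
\bibitem{Cody} B. Cody, \emph{Characterizations of the weakly compact ideal on $P_\kappa\lambda$}, Ann. Pure Appl. Logic 171 (2020). Numbering follows the arXiv version.
\bibitem{Foreman} M. Foreman, \emph{Ideals and generic elementary embeddings}, Handbook of Set Theory, Springer, 2010.
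\bibitem{FM} M. Foreman and M. Magidor, \emph{Mutually stationary sequences of sets and the non-saturation of the non-stationary ideal on $P_\kappa(\lambda)$}, Acta Math. 186 (2001).
\bibitem{Gitik} M. Gitik, \emph{Nonsplitting subset of $P_\kappa(\kappa^+)$}, J. Symbolic Logic 50 (1985).
\bibitem{Hamkins} J. D. Hamkins, \emph{The lottery preparation}, Ann. Pure Appl. Logic 101 (2000).
\bibitem{Hauser} K. Hauser, \emph{Indescribable cardinals and elementary embeddings}, J. Symbolic Logic 56 (1991).
\bibitem{Hellsten} A. Hellsten, \emph{Saturation of the weakly compact ideal}, Proc. Amer. Math. Soc. 138 (2010).
\bibitem{JW} T. Jech and W. H. Woodin, \emph{Saturation of the closed unbounded filter on the set of regular cardinals}, Trans. Amer. Math. Soc. 292 (1985).
\bibitem{Koszmider} P. Koszmider, \emph{Semimorasses and nonreflection at singular cardinals}, Ann. Pure Appl. Logic 72 (1995).
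\bibitem{Krueger} J. Krueger, \emph{Destroying stationary sets}, Israel J. Math. 161 (2007).
\bibitem{Menas} T. K. Menas, \emph{On strong compactness and supercompactness}, Ann. Math. Logic 7 (1974/75).
\bibitem{Schanker} J. A. Schanker, \emph{Partial near supercompactness}, Ann. Pure Appl. Logic 164 (2013).
\bibitem{Solovay} R. M. Solovay, \emph{Strongly compact cardinals and the GCH}, Proceedings of the Tarski Symposium, Amer. Math. Soc., 1974.
\bibitem{Usuba} T. Usuba, \emph{Local saturation of the non-stationary ideal over $P_\kappa\lambda$}, Ann. Pure Appl. Logic 149 (2007).
\end{thebibliography}

\end{document}
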